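\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newenvironment{proof}[1]{\par\medskip\noindent\textsl{Proof of #1:}\enspace}{\quad$\Box$\par\medskip}

\begin{document}

\title{The Rudelson--Oliveira inequality from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oliveira's form of Rudelson's inequality for random sums of Hermitian matrices, with the same constants. The triangle inequality yields a three-term recursive estimate, and a single scalar Gaussian satisfies the same recursion with equality. Rademacher and Gaussian coefficients are treated together. Neither the Golden--Thompson inequality nor any substitute for it is needed.
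\end{abstract}

\section{Introduction}

Let $A_1,\dots,A_n$ be fixed $d\times d$ Hermitian matrices, and let $\eps_1,\dots,\eps_n$ be independent random variables that are either all uniform on $\{-1,+1\}$ (the {\em Rademacher case}) or all standard normal (the {\em Gaussian case}). Put
$$Z\equiv\sum_{i=1}^n\eps_iA_i,\qquad \sigma\equiv\left\|\sum_{i=1}^nA_i^2\right\|^{1/2},$$
where $\|\cdot\|$ is the operator norm. The subject of this note is the following estimate of Oliveira \cite[Theorem 1]{Oliveira}.

\begin{theorem}[proven in Section~\ref{sec:proof}]\label{thm:main}
In both cases, and for every real $p\geq1$,
$$\Ex{\|Z\|^p}^{1/p}\leq\left(\sqrt{2\ln(2d)}+C_p\right)\sigma,$$
where
$$C_p\equiv\left(p\int_0^{\infty}t^{p-1}e^{-t^2/2}\,dt\right)^{1/p}\leq2\sqrt p.$$
\end{theorem}

Rudelson \cite{Rudelson} obtained a bound of this type, with unspecified constants, from the non-commutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}. Oliveira's proof refines the method of Ahlswede and Winter \cite{AW} and rests on the Golden--Thompson inequality. Tropp \cite{TroppUser} gave one proof from Lieb's concavity theorem and another from Buchholz's sharp moment bounds \cite{Buchholz1,Buchholz2}. The simplest earlier proof that we know is the exchangeable pairs argument of Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT}, which has variants based on summation or integration by parts \cite{TroppElementary,TroppSecond,vanHandel}. These arguments still need a trace inequality to rearrange non-commuting factors.

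The proof below never rearranges a product of matrices. After scaling to $\sigma=1$, its main step uses just one fact about the $A_i$: the map $y\mapsto(A_1y,\dots,A_ny)$ and its adjoint are contractions.

The closest work in method is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{Fock}. They split multiplication by $Z$ into a part that raises the degree of a polynomial and a part that lowers it. Our identity \eqref{eq:identity} is this splitting written in coordinates. Their Khintchine bound \cite[Corollary 2.4]{Fock} loses a constant factor relative to Theorem~\ref{thm:main}. What we add is a degree-by-degree comparison with one scalar Gaussian, in coordinates where it reduces to the triangle inequality. This gives the exact constants and dispenses with the operator formalism. Section~\ref{sec:remarks} compares the proofs in more detail.

\section{Preliminaries}

\subsection{Two contractions}

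Write $|\cdot|$ for the Euclidean norm, and suppose that $\sigma=1$. For $y\in\C^d$,
\begin{equation}\label{eq:column}
\sum_j|A_jy|^2=y^*\Big(\sum_jA_j^2\Big)y\leq|y|^2.
\end{equation}
Thus $y\mapsto(A_1y,\dots,A_ny)$ has norm at most $1$. So does its adjoint, which means that for $y_1,\dots,y_n\in\C^d$,
\begin{equation}\label{eq:row}
\Big|\sum_jA_jy_j\Big|^2\leq\sum_j|y_j|^2.
\end{equation}

\subsection{Gaussian variables}

Expectations of vectors and matrices are taken entrywise. The letter $g$ denotes a standard normal variable, so $\Ex{\cosh(sg)}=e^{s^2/2}$. We write $\partial_j$ for $\partial/\partial\eps_j$. In the Gaussian case, integration by parts gives
\begin{equation}\label{eq:parts}
\Ex{\eps_jf}=\Ex{\partial_jf}
\end{equation}
for every polynomial $f$ in $\eps_1,\dots,\eps_n$ with coefficients in $\C^d$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $\sigma=0$, all the $A_i$ vanish. We may therefore rescale so that $\sigma=1$. We first deduce the theorem, in the standard way, from a comparison of moments.

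\begin{lemma}\label{lem:moments}
If $\sigma=1$, then $\|\Ex{Z^m}\|\leq\Ex{g^m}$ for every integer $m\geq0$.
\end{lemma}

\begin{proof}{Theorem~\ref{thm:main}}
For even $m$, the eigenvalues of $Z^m$ are non-negative and the largest is $\|Z\|^m$. Hence
$$\Ex{\|Z\|^m}\leq\tr\Ex{Z^m}\leq d\,\Ex{g^m}.$$
Summing the power series of $\cosh$, we get
$$\Ex{e^{t\|Z\|}}\leq2\,\Ex{\cosh(t\|Z\|)}\leq2d\,e^{t^2/2}\qquad(t\geq0),$$
so $\Pr{\|Z\|\geq t}\leq2d\,e^{-t^2/2}$ by Markov's inequality. With $L\equiv\sqrt{2\ln(2d)}$, it follows that $\Pr{\|Z\|\geq L+t}\leq e^{-t^2/2}$ for $t\geq0$, and therefore
$$\Ex{(\|Z\|-L)_+^p}=p\int_0^\infty t^{p-1}\,\Pr{\|Z\|\geq L+t}\,dt\leq C_p^p.$$
Minkowski's inequality now gives $\Ex{\|Z\|^p}^{1/p}\leq L+C_p$. Finally, $C_p\leq2\sqrt p$ because $t^pe^{-t^2/4}\leq(2p/e)^{p/2}$, which implies
$$C_p^p=\int_0^\infty t^{p+1}e^{-t^2/2}\,dt\leq p^{p/2}\int_0^\infty te^{-t^2/4}\,dt=2p^{p/2}.$$
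\end{proof}

\begin{proof}{Lemma~\ref{lem:moments}}
Fix a unit vector $v\in\C^d$. Let $W_k$ be the set of words $w=i_1\dots i_k$ with letters in $\{1,\dots,n\}$, where in the Rademacher case the letters must be distinct. (The set $W_0$ consists of the empty word.) For $w\in W_k$ define
$$x_m(w)\equiv\begin{cases}
\Ex{\eps_{i_1}\cdots\eps_{i_k}\,Z^mv}&\text{in the Rademacher case,}\\[3pt]
\Ex{\partial_{i_1}\cdots\partial_{i_k}(Z^mv)}&\text{in the Gaussian case.}
\end{cases}$$
Write $w^{(r)}$ for $w$ with its $r$-th letter deleted, and $wj$ for $w$ with the letter $j$ appended. Expanding $Z^{m+1}v=\sum_jA_j\,\eps_jZ^mv$ gives
\begin{equation}\label{eq:identity}
x_{m+1}(w)=\sum_{r=1}^kA_{i_r}\,x_m(w^{(r)})+\sum_{j:\,wj\in W_{k+1}}A_j\,x_m(wj).
\end{equation}
Indeed, a Rademacher factor $\eps_j$ either cancels some $\eps_{i_r}$ or joins the product. A Gaussian factor $\eps_j$ is, by the product rule, either removed by some $\partial_{i_r}$ with $i_r=j$ or left alone, in which case \eqref{eq:parts} turns it into $\partial_j$.

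We now take $\ell^2$ norms over $w\in W_k$. Set
$$a_{m,k}\equiv\Big(\sum_{w\in W_k}|x_m(w)|^2\Big)^{1/2}.$$
For fixed $r$, the word $w$ is determined by $w^{(r)}$ and $i_r$. So \eqref{eq:column} and \eqref{eq:row} give, respectively,
\begin{align*}
\sum_{w\in W_k}\big|A_{i_r}\,x_m(w^{(r)})\big|^2
&\leq\sum_{u\in W_{k-1}}\sum_{j=1}^n|A_j\,x_m(u)|^2\leq a_{m,k-1}^2,\\
\sum_{w\in W_k}\Big|\sum_{j:\,wj\in W_{k+1}}A_j\,x_m(wj)\Big|^2
&\leq\sum_{u\in W_{k+1}}|x_m(u)|^2=a_{m,k+1}^2.
\end{align*}
The triangle inequality applied to \eqref{eq:identity} therefore yields
\begin{equation}\label{eq:recursion}
a_{m+1,k}\leq k\,a_{m,k-1}+a_{m,k+1}\qquad(m,k\geq0),
\end{equation}
the first term being absent when $k=0$. The initial values are $a_{0,0}=1$ and $a_{0,k}=0$ for $k\geq1$.

The numbers $b_{m,k}\equiv\Ex{\partial_g^k\,g^m}$ have the same initial values. They satisfy \eqref{eq:recursion} with equality, since that is the Gaussian case of \eqref{eq:identity} with $d=n=1$ and $A_1=v=1$. By induction on $m$, we have $a_{m,k}\leq b_{m,k}$ for all $k$. For $k=0$ this reads $|\Ex{Z^m}v|\leq\Ex{g^m}$.
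\end{proof}

\subsection{Remarks on earlier approaches}\label{sec:remarks}

The deduction of the theorem from Lemma~\ref{lem:moments} is not new. Summing sharp moment bounds into an exponential bound is done in \cite[Section 4]{TroppUser}, and the integration of the tail is Oliveira's. The simplification lies in the proof of the lemma, which replaces the following arguments.

\paragraph{Trace inequalities.} Oliveira applies $\tr(e^{X+Y})\leq\tr(e^Xe^Y)$ once for each summand. That inequality is in turn derived from the Trotter--Lie formula and an inequality for traces of powers. The argument of \cite{MJCFT}, reduced to the present setting, differentiates $\Ex{\tr e^{sZ}}$ and rewrites the derivative using an exchangeable pair. It then applies
$$\tr\big[(X-Y)(e^X-e^Y)\big]\leq\tfrac12\tr\big[(X-Y)^2(e^X+e^Y)\big]$$
and the monotonicity of the trace, and integrates the resulting differential inequality. The displayed bound needs its own proof, in which a scalar convexity estimate is transferred to matrices through the eigenbases of $X$ and $Y$. The moment proofs in \cite{TroppElementary,TroppSecond,vanHandel} use polynomial analogues of it.

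The proof of Lemma~\ref{lem:moments} has no step of this kind. It involves no traces, eigenvectors or matrix exponentials, and it holds word for word for bounded self-adjoint operators on any Hilbert space. The trace enters only afterwards, as the sum of $d$ eigenvalues. The trace methods do have finer by-products, such as Oliveira's bound $\Ex{\tr e^{sZ}}\leq\tr\exp(s^2\sum_iA_i^2/2)$. Theorem~\ref{thm:main} does not require these, and we do not reprove them.

\paragraph{Pairings.} Lemma~\ref{lem:moments} is an operator norm counterpart of Buchholz's inequalities \cite{Buchholz1,Buchholz2}, and we claim no novelty for its statement. Buchholz expands a moment as a sum over pair partitions and controls each term by row and column norms. Unrolling \eqref{eq:identity} would lead to such a sum. The recursion makes it unnecessary to describe, estimate or count the partitions, or to correct Wick's formula for repeated indices in the Rademacher case.

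\paragraph{Fock space.} Although the proof does not use this fact, $a_{m,k}/\sqrt{k!}$ is the $L^2$ norm of the degree $k$ part of $Z^mv$ in its Hermite or Walsh expansion. The two sums in \eqref{eq:identity} correspond to the creation and annihilation operators of \cite{Fock}. There, truncation to degree $q$ leads to $\Ex{\tr Z^{2q}}\leq d\,(4q)^q\sigma^{2q}$ in the Gaussian case \cite[Corollary 2.4]{Fock}. After optimizing over $q$, this bounds $\Ex{\|Z\|}$ by $(1+o(1))\,2\sqrt{e\ln d}\,\sigma$ for large $d$. Keeping a separate estimate for each degree, as in \eqref{eq:recursion}, replaces $(4q)^q$ by the optimal constant $\Ex{g^{2q}}$, and this produces the term $\sqrt{2\ln(2d)}$ in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. {\em IEEE Trans. Inform. Theory} 48 (2002), 569--579.

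\bibitem{Fock} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982 (2026).

\bibitem{Buchholz1} A. Buchholz. Operator Khintchine inequality in non-commutative probability. {\em Math. Ann.} 319 (2001), 1--16.

\bibitem{Buchholz2} A. Buchholz. Optimal constants in Khintchine type inequalities for fermions, Rademachers and $q$-Gaussian operators. {\em Bull. Pol. Acad. Sci. Math.} 53 (2005), 315--321.

\bibitem{LPP} F. Lust-Piquard and G. Pisier. Non commutative Khintchine and Paley inequalities. {\em Ark. Mat.} 29 (1991), 241--260.

\bibitem{MJCFT} L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp. Matrix concentration inequalities via the method of exchangeable pairs. {\em Ann. Probab.} 42 (2014), 906--945.

\bibitem{Oliveira} R. I. Oliveira. Sums of random Hermitian matrices and an inequality by Rudelson. {\em Electron. Commun. Probab.} 15 (2010), 203--212.

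\bibitem{Rudelson} M. Rudelson. Random vectors in the isotropic position. {\em J. Funct. Anal.} 164 (1999), 60--72.

\bibitem{TroppUser} J. A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.} 12 (2012), 389--434.

\bibitem{TroppElementary} J. A. Tropp. The expected norm of a sum of independent random matrices: an elementary approach. arXiv:1506.04711 (2015).

\bibitem{TroppSecond} J. A. Tropp. Second-order matrix concentration inequalities. arXiv:1504.05919 (2015).

\bibitem{vanHandel} R. van Handel. Structured random matrices. arXiv:1610.05200 (2016).

\end{thebibliography}

\end{document}
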